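\documentclass[10pt]{amsart}

\title[Scattering equations at all loop orders]{Counting solutions of the scattering equations at all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Olog}{\Omega^{\log}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

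\begin{abstract}
We determine the number of regular solutions of the $g$-loop scattering equations on the nodal Riemann sphere, for every $g$ and every number $n\geq 3$ of external particles.
The proof localizes the Euler characteristic of $\cM_{0,n+2g}$ on the strata of its compactification. Torus actions remove most contributions, and the others are summed by a recursion whose coefficients are tautological integrals.
In particular, we obtain a closed formula at three loops.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
The scattering equations are the critical point equations of a logarithmic potential on the moduli space $\cM_{0,n}$. Tree amplitudes of massless particles are sums over their solutions. For general kinematics there are $(n-3)!$ solutions \cite{CHY}. Up to sign, this is the Euler characteristic of $\cM_{0,n}$, as explained by Huh's theorem on very affine varieties \cite{Huh,ST}.

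Adamo, Casali, and Skinner \cite{ACS} extended the equations to curves of positive genus. Geyer, Mason, Monteiro, and Tourkine then moved them to a sphere with $g$ nodes, at one loop \cite{GMMT1} and at two loops \cite{GMMT2}; for three loops see \cite{GMS}. The resulting system is the tree-level one on $\cM_{0,n+2g}$ in the forward limit, where the two branches of each node carry opposite momenta.

These kinematics are not general, and some of the $(n+2g-3)!$ solutions move to the boundary. The remaining ones are called regular. At one loop their number is $(n-1)!-2(n-2)!$, see \cite{CT,GMMT1,HY}. At two loops they were studied by soft limits and numerical experiments \cite{Feng,GMMT2}. To our knowledge, their number was not known for any $g\geq 3$. The difficulty is that the potential only sees the image of $\cM_{0,n+2g}$ in a smaller torus. The closure of this image is singular, so that Huh's theorem does not apply to it.

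We solve the problem for all $g$ and all $n\geq 3$, see Theorem \ref{main}. The generating series of regular solutions is obtained from that of the numbers $(n+2g-3)!$ by a change of variable and a rescaling. The two power series involved do not depend on $n$, and they are given by an explicit recursion. In particular, the number of regular solutions at three loops is
$$(n+3)!-6\,(n+2)!+6(n+1)(2n-1)\,(n-1)!-2(4n^3-18n^2+43n-26)\,(n-3)!,$$
which equals $1752$ for four particles, see Corollary \ref{three}. We do not treat the transcendental equations on smooth curves of positive genus.

The method is to count what is lost at the boundary. We start from the index formula of Franecki and Kapranov \cite{FK}. Near each stratum we replace the potential by its leading part, which is homogeneous on the normal bundle. Whenever a subtorus preserves this leading part, it contributes nothing. Section \ref{section1} develops these tools for an arbitrary normal crossing boundary, and Section \ref{section2} applies them to the scattering equations.

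\section{Localization formula for critical points}\label{section1}
We work over $\CC$. A collection of coefficients is called \emph{general} if it is algebraically independent over a countable field of definition of the other data. Integrals $\int\varphi\,d\chi$ and push-forwards of constructible functions are taken with respect to the Euler characteristic.

\subsection{Vanishing Euler characteristic}
\begin{dfn}
Let $\varphi$ be a constructible function and $\eta$ a closed holomorphic one-form on a smooth variety $X$. We set
$$\Phi_\eta(\varphi)(x):=\varphi(x)-\int_{F_x}\varphi\,d\chi,$$
where $F_x$ is the Milnor fiber at $x$ of a local primitive of $\eta$.
\end{dfn}

We use four known facts.
\begin{itemize}
\item[(V1)] For a proper morphism $u$, we have $\Phi_\eta(u_*\varphi)=u_*\Phi_{u^*\eta}(\varphi)$, see \cite{KS}.
\item[(V2)] On a product, we have $\Phi_{\eta\boxplus\eta'}(\varphi\boxtimes\varphi')=\Phi_\eta(\varphi)\boxtimes\Phi_{\eta'}(\varphi')$, see \cite{Massey}.
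\item[(V3)] Take a Whitney stratification adapted to $\varphi$. If the restriction of $\eta$ to the stratum through $x$ is non-zero at $x$, then $\Phi_\eta(\varphi)(x)=0$. At an isolated zero of $\eta$ of multiplicity $\mu$, we have $\Phi_\eta(\one_X)=(-1)^{\dim X}\mu$.
\item[(V4)] If $T$ is an algebraic torus and $\eta$ is a general invariant form, then $\Phi_\eta(\varphi)$ has finite support and $\int_T\varphi\,d\chi=\sum_{x\in T}\Phi_\eta(\varphi)(x)$.
\end{itemize}
The last one is the theorem of \cite{FK}, which computes the left-hand side by intersecting the characteristic cycle of $\varphi$ with the graph of $\eta$. The local intersection numbers are the values of $\Phi_\eta(\varphi)$, see \cite[Chapter IX]{KS}. Combining (V1) and (V4) gives the following.

\begin{pro}\label{index}
Let $u\colon X\to T$ be a proper morphism from a smooth variety to a torus, let $U\subset X$ be a Zariski open subset, and let $\eta$ be the pull-back of a general invariant form. Then
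$$\chi(U)=\int_X\Phi_\eta(\one_U)\,d\chi.$$
\end{pro}

\subsection{Localization formula}
Assume that $X\setminus U$ is a simple normal crossing divisor. Let $S$ be an open stratum of it, lying on the components $D_1,\dotsc,D_r$ and on no other. We denote by $N^\circ\to S$ the $(\CC^*)^r$-bundle of non-zero vectors in their normal line bundles. Suppose that near $S$ we have
$$\eta=\pi^*\eta_Z+df,\qquad f=\sum_\kappa c_\kappa f_\kappa,$$
with the following properties.
\begin{itemize}
\item The morphism $\pi$ goes from a neighborhood of $S$ to a smooth variety $Z$, and its restriction to $S$ is smooth.
\item The closed form $\eta_Z$ has finitely many zeros $z$, of multiplicities $\mu_z$. If $Z$ is a point, then $\mu_z=1$.
\item Each $f_\kappa$ is holomorphic, with divisor $\sum_i v_{\kappa,i}D_i$ for some non-zero $v_\kappa\in\NN^r$. Its leading term $\mathrm{in}(f_\kappa)$ is a regular function on $N^\circ$.
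\item The coefficients $c_\kappa$ are general.
\end{itemize}
The Newton polyhedron $\Delta$ is the convex hull of the union of the sets $v_\kappa+\RR_+^r$. The next statement is a version in families of the formulae of A'Campo and Varchenko \cite{ACampo,Varchenko}.

\begin{thm}[Localization formula]\label{loc}
If $\Delta$ has no compact facet, then the integral of $\Phi_\eta(\one_U)$ over $S$ is zero. If it has exactly one compact facet, then
$$\int_S\Phi_\eta(\one_U)\,d\chi=-(-1)^{\dim Z}\sum_z\mu_z\cdot\chi\big(\{f_0=1\}\cap N^\circ_z\big).$$
Here $f_0$ is the sum of the terms $c_\kappa\,\mathrm{in}(f_\kappa)$ with $v_\kappa$ on that facet, and $N^\circ_z$ is the part of $N^\circ$ over $z$.
\end{thm}

\begin{proof}
A regular subdivision of the normal fan of $\Delta$ defines a proper modification of a neighborhood of $S$, which is an isomorphism over $U$. By (V1), we may integrate over the preimage of $S$. This preimage is the union of torus bundles $O_\sigma\to S$, indexed by the cones $\sigma$ that meet the open orthant. The function $f$ vanishes on each $O_\sigma$, so by (V3) only points over a zero $z$ of $\eta_Z$ contribute.

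On the modification, the functions $f_\kappa$ generate an invertible monomial ideal. Near a point of $O_\sigma$, let $t_1\dotsm t_k=0$ be the boundary, with $k=\dim\sigma$. We have $f=t^m h$, where $t^m$ is a non-constant monomial. On the fiber of $O_\sigma$ over $z$, the function $h$ defines a general member of a base-point-free linear system, which is smooth by Bertini's theorem. We can therefore complete local coordinates of $Z$ into a system of coordinates in which $f=t^m$ or $f=x\,t^m$, according as $h$ is non-zero or zero at the point.

If $k=1$ and $h\neq0$, the Milnor fiber of this monomial has Euler characteristic $m$. In all other cases, a circle acts on its intersection with $U$ without fixed points. By (V2), the integral is thus a sum over the zeros $z$ and the rays $\rho$ in the open orthant of the numbers
$$-(-1)^{\dim Z}\mu_z\cdot m\cdot\chi\big(O_{\rho,z}\setminus\{h=0\}\big).$$
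Let $f_\rho$ be the sum of the terms $c_\kappa\,\mathrm{in}(f_\kappa)$ on the face of $\Delta$ defined by $\rho$. The hypersurface $\{f_\rho=1\}\cap N^\circ_z$ is an unramified cover of degree $m$ of $O_{\rho,z}\setminus\{h=0\}$. If the face is not a facet, a positive-dimensional subtorus of $(\CC^*)^r$ preserves $f_\rho$ and acts freely on this hypersurface. Its Euler characteristic is then zero.
\end{proof}

\begin{rem}\label{TS}
Let $Y$ be a variety with a $\CC^*$-action and with $\chi(Y)=0$, and let $f$ be homogeneous of positive degree. Then
$$f_*\one_Y=\chi(\{f=1\})\cdot(\one_\CC-\one_{\{0\}}).$$
The convolution of a constant with any constructible function on $\CC$ is constant. Hence the number $-\chi(\{f=1\})$ is multiplicative for sums of such functions in separate variables.
\end{rem}

\subsection{Hypersurfaces in torus bundles}
We now compute the Euler characteristics which occur in Theorem \ref{loc}. Let $B$ be a smooth projective variety with a simple normal crossing boundary $B_1\cup\dotsb\cup B_l$, and with logarithmic cotangent bundle $\Olog_B$. For $\tau\subset\{1,\dotsc,l\}$, we set $B_\tau:=\bigcap_{i\in\tau}B_i$. Let $L_1,\dotsc,L_m$ be line bundles on $B$, and let $N^\circ$ be the $(\CC^*)^m$-bundle of non-zero vectors in their duals, over the interior of $B$.

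We fix finitely many pairs $(v_\kappa,h_\kappa)\in\NN^m\times\NN^l$ and base-point-free linear systems
$$V_\kappa\subset H^0\big(B,L^{v_\kappa}(-h_\kappa\cdot B)\big),\qquad h\cdot B:=\textstyle\sum_i h_iB_i.$$
Their elements are functions on $N^\circ$. We assume that the $v_\kappa$ span $\RR^m$ and all have the same sum of coordinates $|v_\kappa|=d$.

\begin{dfn}\label{bal}
A pair $(k,h)\in\RR_+^m\times\RR_+^\tau$ is \emph{balanced} if there are reals $e_\kappa\geq0$ such that $\sum e_\kappa v_\kappa=k$ and $\sum e_\kappa h_{\kappa,i}\leq h_i$ for all $i\in\tau$. We set
$$F_\tau(k,h):=\sum_{\tau'\subset\tau}(-1)^{|\tau\setminus\tau'|}\,\one\big[(k,h|_{\tau'})\textrm{ is balanced}\big].$$
\end{dfn}

The $i$-th inequality is automatic when $h_i\geq\max_\kappa h_{\kappa,i}\cdot|k|/d$, and then $F_\tau(k,h)=0$. The integrals below therefore converge.

\begin{pro}\label{BKK}
If $f$ is a sum of general elements of the spaces $V_\kappa$, then
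$$(-1)^{\dim N^\circ-1}\chi(\{f=1\})=\sum_\tau\int F_\tau(k,h)\,e^{-|k|/d}\left(\int_{B_\tau}c(\Olog_B)\,e^{k\cdot c_1(L)-h\cdot B}\right)dk\,dh.$$
\end{pro}

\begin{proof}
Let $P\subset\RR^m\times\RR^l$ be the Minkowski sum of $\{0\}\times\RR^l_+$ and the convex hull of $0$ and the points $(v_\kappa,h_\kappa)$. A regular subdivision of its normal fan gives a smooth toric variety, proper over $\mathbb{A}^l$, with a globally generated line bundle. We twist it by the line bundles $L_a$ and $\cO(B_i)$, and pull it back along the smooth morphism $B\to[\mathbb{A}^l/(\CC^*)^l]$. We get a normal crossing compactification $\varpi\colon\overline{N}\to B$ of $N^\circ$, and a line bundle $\cO(H)$ generated by the constant $1$ and the spaces $V_\kappa$.

By Bertini's theorem, the closure of $\{f=1\}$ is smooth and transverse to the boundary. Moreover, we have $\chi(N^\circ)=0$ and $c(\Olog_{\overline{N}})=\varpi^*c(\Olog_B)$. By the logarithmic Gauss--Bonnet formula, the left-hand side of the proposition equals
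\begin{equation}\label{GB}
\int_{\overline{N}}\frac{\varpi^*c(\Olog_B)}{1-H}=\sum_{i\geq0}\int_Bc(\Olog_B)\cdot\varpi_*H^{m+i}.
\end{equation}

For $k\in\NN^m$, let $\fa_k\subset\cO_B$ be the sum of the ideals $\cO(-h\cdot B)$ over those $h\in\NN^l$ for which $(k,h)$ is balanced. The lattice points of $jP$ are the balanced pairs with $|k|\leq jd$. Demazure vanishing \cite[Section 9.2]{CLS} then gives
$$R\varpi_*\cO(jH)=\cE_j:=\bigoplus_{|k|\leq jd}L^k\otimes\fa_k,$$
and the Grothendieck--Riemann--Roch formula yields
$$\varpi_*H^{m+i}=(m+i)!\,\lim_{j\to\infty}j^{-m-i}\,\mathrm{ch}_i(\cE_j).$$

We claim that in K-theory we have
$$[\fa_k]=\sum_\tau\sum_{h\in\NN^\tau}F_\tau(k,h)\,[\cO_{B_\tau}(-h\cdot B)].$$
The right-hand side depends linearly on the indicator function of the set of exponents of $\fa_k$. By inclusion--exclusion over its generators and by the Taylor resolution, it is enough to treat a principal ideal $\cO(-h^0\cdot B)$. In that case, the function $F_\tau$ is $(-1)^{|\tau|}$ if $h_i<h_i^0$ for all $i\in\tau$, and it is zero otherwise. The claim is then the expansion of the product
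$$[\cO(-h^0\cdot B)]=\prod_i\Big(1-\sum_{0\leq h_i<h^0_i}[\cO_{B_i}(-h_iB_i)]\Big).$$

Passing to the limit in the Riemann sums, we obtain
$$\varpi_*H^{m+i}=(m+i)!\sum_{|\tau|\leq i}[B_\tau]\int_{|k|\leq d}F_\tau(k,h)\,\frac{(k\cdot c_1(L)-h\cdot B)^{i-|\tau|}}{(i-|\tau|)!}\,dk\,dh.$$
The differential form under the integral sign is homogeneous of degree $m+i$. We may thus replace $(m+i)!\int_{|k|\leq d}$ by $\int e^{-|k|/d}$, and we conclude by \eqref{GB}.
\end{proof}

\begin{rem}
When $B$ is a point, this is Khovanskii's formula \cite{Khovanskii}. The boundary terms are a variant of Aluffi's integral formula for Segre classes of monomial schemes \cite{Aluffi}.
\end{rem}

\section{Application to the scattering equations}\label{section2}
We consider $N=n+2g$ points $x_a$ on $\PP^1$. They are labelled by the external particles $i\in\{1,\dotsc,n\}$ and by the \emph{pairs} $I=(I^+,I^-)$ for $1\leq I\leq g$. We assume $n\geq3$, or else $n=0$ and $g\geq2$. The second case is auxiliary.

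\subsection{Number of regular solutions}
The forward kinematic space is the space of symmetric matrices $(s_{ab})$ such that
$$s_{aa}=0,\qquad\sum_bs_{ab}=0,\qquad s_{aI^+}+s_{aI^-}=0$$
for all $a$ and $I$. In particular, we have $s_{I^+I^-}=0$. The $g$-loop scattering equations are
\begin{equation}\label{SE}
\sum_{b\neq a}\frac{s_{ab}}{x_a-x_b}=0\quad\textrm{for all }a.
\end{equation}
They define the zeros of the one-form $\eta=\sum_{a<b}s_{ab}\,d\log(x_a-x_b)$ on $\cM_{0,N}$.

\begin{dfn}
A solution of \eqref{SE} is \emph{regular} if its $N$ points are distinct. We denote by $R_g(n)$ the number of regular solutions in $\cM_{0,N}$ for a general point of the forward kinematic space, counted with multiplicity.
\end{dfn}

We use the cross-ratios
$$[(a,b),(c,d)]:=\frac{(x_a-x_c)(x_b-x_d)}{(x_a-x_d)(x_b-x_c)}=1+\frac{(x_a-x_b)(x_c-x_d)}{(x_a-x_d)(x_b-x_c)}.$$
For any choice of an external label $j(I)$ for each pair, we have
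\begin{equation}\label{eta}
\eta=\eta_{\mathrm{ext}}+\sum_{I<J}s_{I^+J^+}\,d\log[I,J]+\sum_I\sum_{i\neq j(I)}s_{I^+i}\,d\log[I,(i,j(I))].
\end{equation}
Here $\eta_{\mathrm{ext}}$ is a tree-level form on $\cM_{0,n}$. Its kinematics and the displayed coefficients are independent coordinates on the forward kinematic space. For $n=0$, only the middle sum occurs.

The space $\cM_{0,n}$ is a closed subvariety of a torus $T_0$ whose invariant forms restrict to the tree-level forms. Together with the cross-ratios $[I,J]$ and $[I,(i,n)]$, this gives a morphism
$$u\colon\cM_{0,N}\to T:=T_0\times(\CC^*)^K.$$
The form $\eta$ is the pull-back of a general invariant form.

\begin{lem}\label{finite}
The number $R_g(n)$ is finite. For $n\geq3$, all regular solutions have multiplicity one.
\end{lem}

\begin{proof}
Suppose that $u$ is an immersion on a smooth subvariety $Y$. The couples formed by a point of $Y$ and an invariant form whose pull-back to $Y$ vanishes there make up a vector bundle over $Y$, of total dimension $\dim T$. By generic smoothness, a general form has finitely many zeros on $Y$, and they are simple.

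For $n\geq3$, the map $u$ is an immersion everywhere. Indeed, it records the ratios of the values of the M\"obius transformation $(x-x_{I^+})/(x-x_{I^-})$ at three external points, and these ratios recover $x_{I^\pm}$.

For $n=0$, we put $(x_{1^+},x_{1^-},x_{2^+})=(0,\infty,1)$. The cross-ratio $[1,J]$ determines $x_{J^+}/x_{J^-}$. For $J\geq3$, the cross-ratio $[2,J]$ is then a non-constant function of $x_{J^+}$. Thus $u$ has finite fibers, and it is an immersion on each stratum of some stratification.
\end{proof}

To state the theorem, we need one universal series. Let $\tau$ be a stable tree with legs $1,\dotsc,m$, and let $k$ assign a non-negative weight to each leg and each edge. We say that $k$ is \emph{balanced} if there are reals $e_{ab}\geq0$, indexed by unordered couples of distinct legs, with two properties:
\begin{itemize}
\item for each leg $a$, we have $\sum_be_{ab}=k_a$,
\item for each edge, the sum of the $e_{ab}$ over the couples it separates is at most its weight.
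\end{itemize}
Writing $\tau/E$ for the contraction of a set $E$ of edges, we put
$$F_\tau(k):=\sum_E(-1)^{|E|}\,\one[k\textrm{ is balanced on }\tau/E].$$

\begin{dfn}\label{defG}
For $m\geq3$ and variables $\alpha_1,\beta_1,\dotsc,\alpha_m,\beta_m$, we set
$$G_m:=\sum_\tau\int F_\tau(k)\prod_{a=1}^m(\alpha_a+\beta_ak_a)\,e^{-k_a/2}\prod_{v}\left(\int_{\Mbar_{0,\mathrm{val}(v)}}c(\Olog)\,e^{\sum_{h}k_h\psi_h}\right)dk.$$
The sum is over stable trees with $m$ labelled legs, and the outer integral is over all weights. The index $v$ runs over vertices, the index $h$ runs over the half-edges at $v$, and $k_h$ is the weight of the leg or edge containing $h$. We also set
$$G_2:=\int_0^\infty(\alpha_1+\beta_1k)(\alpha_2+\beta_2k)\,e^{-k}\,dk.$$
Taking $(\alpha_a,\beta_a)=(\alpha,\beta)$ for all $a$, we define $G(\alpha,\beta):=\sum_{m\geq2}G_m/m!$.
\end{dfn}

\begin{rem}
Each $G_m$ is obtained by a finite computation. The class $c(\Olog)$ on $\Mbar_{0,r+1}$ is $1+\psi_{r+1}$ times the pull-back of the same class on $\Mbar_{0,r}$. What remains is to integrate polynomials against an exponential over rational polyhedral cones.
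\end{rem}

\begin{thm}\label{main}
There are unique series $\alpha,\beta,\delta,p,q\in y\,\QQ[\![y]\!]$ and $w,\lambda\in1+y\,\QQ[\![y]\!]$ such that
\begin{gather}
p=\frac{\partial G}{\partial\alpha}(\alpha,\beta),\qquad q=\frac{\partial G}{\partial\beta}(\alpha,\beta),\qquad w=\frac{1}{1-p}\exp\left(\frac{q}{1-p}\right),\label{sys1}\\
\alpha=\frac{y+\delta}{1-p}+\frac{\delta\,q}{(1-p)^2},\qquad\beta=\frac{\delta}{1-p},\label{sys2}\\
\lambda=1+\log(1-p)+\sum_{g\geq1}(2g-1)!\,\frac{y^g}{g!},\qquad\frac{d(w^2\delta)}{dy}=2yw^2\,\frac{d\lambda}{dy}.\label{sys3}
\end{gather}
For every $n\geq3$, the numbers of regular solutions are determined by
\begin{equation}\label{formula}
\sum_{g\geq0}(n+2g-3)!\,\frac{y^g}{g!}=w^{n-2}\lambda^n\sum_{g\geq0}R_g(n)\,\frac{(yw^2\lambda^2)^g}{g!}.
\end{equation}
\end{thm}

The system is a recursion. If $\alpha$ and $\beta$ are known modulo $y^j$, then so are $p,q,w$, and $\lambda$. The last equation gives $\delta$ modulo $y^{j+1}$, and \eqref{sys2} gives $\alpha$ and $\beta$ modulo $y^{j+1}$. This proves uniqueness. In the next two subsections, we construct series which satisfy all the equations.

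\subsection{Boundary strata}\label{strata}
The morphism $u$ extends to $\Mbar_{0,N}\to\Mbar_{0,n}\times(\PP^1)^K$, the first factor being omitted for $n=0$. Let $X$ be the preimage of $\cM_{0,n}\times(\CC^*)^K$, and let $U:=\cM_{0,N}$. Then $X$ is proper over $T$, and Proposition \ref{index} gives
\begin{equation}\label{sum}
(N-3)!=\sum_\Gamma c(\Gamma),\qquad c(\Gamma):=(-1)^{N-3}\int_{S_\Gamma}\Phi_\eta(\one_U)\,d\chi.
\end{equation}
The sum is over the dual trees $\Gamma$ of the strata $S_\Gamma\subset X$. By (V3), the tree without edges contributes $R_g(n)$.

In a dual tree, we identify a couple of labels with the path joining the two legs. A cross-ratio equals $0$ or $\infty$ exactly when its two paths share an edge, and it equals $1$ exactly when they are disjoint. The trees in \eqref{sum} are therefore characterized by two conditions:
\begin{itemize}
\item for $n\geq3$, the external legs span a \emph{star}, made of $n$ \emph{rays} issuing from one vertex $v_0$,
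\item the paths of the pairs share no edge with each other or with the star.
\end{itemize}

\begin{dfn}
A \emph{line} is a ray or the path of a pair. A half-edge or an edge is \emph{charged} if it lies on a line, and \emph{neutral} otherwise. A vertex is a \emph{ghost} if it lies on no line, \emph{thin} if it lies on exactly one, and \emph{thick} otherwise.

A \emph{block} is a connected component of the union of the lines. A \emph{network} is a maximal set of neutral edges connected through ghosts, and its \emph{terminals} are the other vertices it meets.

The tree is \emph{admissible} if every charged edge joins two thick vertices and no edge joins two ghosts.
\end{dfn}

In an admissible tree, a block either is a single thin vertex or has only thick vertices. A network either is a single edge, with $m=2$ terminals, or has one ghost and $m\geq3$ terminals.

We now put $\eta$ in the form required by Theorem \ref{loc}. A pair meets the star in at most one vertex. We take $j(I)=1$ if $I$ meets the $n$-th ray away from $v_0$, and $j(I)=n$ otherwise. For a thick vertex $v$, let $\eta_v$ be the sum of the terms of \eqref{eta} whose two paths meet at $v$. For $v=v_0$, we add $\eta_{\mathrm{ext}}$.

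The form $\eta_v$ is pulled back along the map which forgets all markings but the ends of these paths and, for $v_0$, the external ones. On $S_\Gamma$, this map records the positions of the charged half-edges at $v$. On its target, $\eta_v$ is again a scattering form with general coefficients. It has $R_k(n)$ zeros if $v=v_0$ lies on $k$ pairs, and $R_k(0)$ zeros if $v\neq v_0$ lies on $k$ lines. We denote this number by $R_v$. We let $\pi$ be the product of these forgetful maps, and $\eta_Z$ the sum of the forms $\eta_v$.

Every other term of \eqref{eta} is $c_\kappa\,df_\kappa$, where $f_\kappa$ is the logarithm of the cross-ratio of two disjoint paths. Its exponent $v_\kappa$ is the indicator vector of the geodesic joining them. The $c_\kappa$ are independent of the coefficients of the forms $\eta_v$.

\begin{lem}\label{facet}
Let $\Gamma$ have at least one edge. If $\Gamma$ is not admissible, the Newton polyhedron has no compact facet. If $\Gamma$ is admissible, it has exactly one. The exponents on this facet are the charged edges and the paths between two terminals of a network.
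\end{lem}

\begin{proof}
Call \emph{elementary} a path between two terminals of a network, or a segment of a line between two consecutive thick vertices.

Every geodesic $v_\kappa$ contains an elementary path. This is clear if it has a neutral edge. Otherwise its two ends are thick, and it can pass from one line to another only at a thick vertex.

Conversely, every elementary path is some $v_\kappa$. Suppose first that it does not lie on a ray. Each of its ends lies on a line which contains none of its edges, and at most one end is on the star. This gives a term $[I,J]$ or $[I,(i,n)]$ with the required geodesic. If it lies on the $i$-th ray and avoids $v_0$, we use two pairs through its ends. If it lies on the $i$-th ray and ends at $v_0$, we use $[I,(i',j(I))]$, where $I$ is a pair through the other end and $i'\notin\{i,j(I)\}$. Such an index exists because $n\geq3$.

Thus a compact facet amounts to a positive length function $\ell$ on the edges, such that all elementary paths have length at least $1$ and those of length $1$ span the edge space. Each charged edge lies in at most one elementary path. If one of them has a thin end, there are fewer charged elementary paths than charged edges, and spanning is impossible.

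Otherwise, define $\ell'$ to be $1$, $1/2$, or $0$ on an edge with $0$, $1$, or $2$ ghost ends. All elementary paths have length $1$ for $\ell'$, so spanning forces $\ell=\ell'$. This function is positive exactly when $\Gamma$ is admissible. In that case the elementary paths do span, since the sums of two distinct basis vectors span $\RR^m$ for $m\geq3$.
\end{proof}

By Theorem \ref{loc}, only admissible trees contribute to \eqref{sum}. We fix one of them, together with a zero of $\eta_Z$.

For a vertex $v$ which is not a ghost, let $C_v$ be the corresponding sphere with its charged points removed, and set $d_v:=-\chi(C_v)$. For a thin vertex, we have $C_v=\CC^*$ and $d_v=0$. A path $A$ through $v$ gives a form $\omega_A$ on this sphere, with residues $\pm1$ at its two half-edges and no other pole. These forms generate the logarithmic canonical bundle, which has degree $d_v$.

The leading terms are obtained by substituting the plumbing relations $xx'=t$ in the cross-ratio. If the paths $A$ and $A'$ are joined by one edge, with parameter $t$ and attaching points $x$ and $x'$, we find
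$$\mathrm{in}(\log[A,A'])=\pm\,t\,\omega_A(x)\,\omega_{A'}(x').$$
If they are joined by two edges through a ghost, attached to it at $\xi$ and $\xi'$, we find
$$\mathrm{in}(\log[A,A'])=\pm\,t\,t'\,\frac{\omega_A(x)\,\omega_{A'}(x')}{(\xi-\xi')^2}.$$
Hence $f_0$ is the sum of a non-zero linear term for each charged edge and of a function $f_\nu$ for each network $\nu$. Different summands involve different edge parameters and different coefficients.

Let $\nu$ have terminals $v_1,\dotsc,v_m$, with attaching points $x_a\in C_{v_a}$. For fixed $x_1,\dotsc,x_m$, the function $f_\nu$ lives on a variety of dimension $2m-3$. This variety is $\CC^*$ for $m=2$, and a torus bundle over $\cM_{0,m}$ for $m\geq3$. We set
$$\varepsilon_\nu(x_1,\dotsc,x_m):=\chi(\{f_\nu=1\}).$$
The attaching points of all the networks vary in the space
$$Y_\Gamma:=\prod_{v\textrm{ thick}}\Conf_{r_v}(C_v)\times\prod_{v\textrm{ thin}}\Conf_{r_v}(\CC^*)/\CC^*,$$
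where $r_v$ is the number of neutral half-edges at $v$ and $\Conf_r$ denotes ordered configurations of distinct points.

We apply Remark \ref{TS} fiberwise over $Y_\Gamma$. A charged edge gives a factor $-1$ and a network gives a factor $-\varepsilon_\nu$. Each of them accounts for an odd number of the $N-3$ dimensions. Theorem \ref{loc} therefore becomes
\begin{equation}\label{cGamma}
c(\Gamma)=\sum_z\mu_z\,(-1)^{\dim Y_\Gamma}\int_{Y_\Gamma}\prod_\nu\varepsilon_\nu\,d\chi,\qquad\sum_z\mu_z=\prod_{v\textrm{ thick}}R_v.
\end{equation}

\begin{lem}\label{network}
Let $\theta_a$ be a constructible function on $C_{v_a}$ with generic value $\theta_a^{\mathrm{gen}}$, for $1\leq a\leq m$. Assume the coefficients of $f_\nu$ are general with respect to these functions. Then
$$(-1)^m\int_{\prod C_{v_a}}\varepsilon_\nu\prod_a\theta_a\,d\chi=G_m,$$
evaluated at $\alpha_a=-\int\theta_a\,d\chi$ and $\beta_a=d_{v_a}\theta_a^{\mathrm{gen}}$.
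\end{lem}

\begin{proof}
Both sides are multilinear. We may thus assume that each $\theta_a$ is either the constant $1$ or minus the indicator function of a point. The couple $(\alpha_a,\beta_a)$ is then $(d_{v_a},d_{v_a})$ or $(1,0)$.

For $m\geq3$, we apply Proposition \ref{BKK} to the following data:
\begin{itemize}
\item $B$ is the product of $\Mbar_{0,m}$ and of the compactified curves $C_{v_a}$ for which $\theta_a=1$,
\item $L_a$ is the $a$-th cotangent line bundle, tensored with the logarithmic canonical bundle of $C_{v_a}$ when this factor is present,
\item for $a<b$, the linear system in $L_a\otimes L_b$ is spanned by the sections $\omega_A\,\omega_{A'}\,d\xi_a\,d\xi_b/(\xi_a-\xi_b)^2$, with $A$ through $v_a$ and $A'$ through $v_b$.
\end{itemize}
The divisor of $d\xi_a\,d\xi_b/(\xi_a-\xi_b)^2$ is the sum of the boundary divisors of $\Mbar_{0,m}$ separating $a$ from $b$. Once it is removed, the linear system is base-point-free.

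We have $d=2$, and Definition \ref{bal} specializes to the notion of balanced weights on trees. The punctures of the curves occur in no $h_\kappa$, so $F_\tau=0$ for the strata which involve them. On the stratum of a tree, the class $c(\Olog)$ is the product of the classes of the vertices, and the conormal line of an edge has class $\psi_h+\psi_{h'}$. Each curve contributes the factor $d_{v_a}(1+k_a)$. With $j$ curves, both the sign in Proposition \ref{BKK} and the sign in the lemma are $(-1)^j$. We obtain exactly Definition \ref{defG}.

For $m=2$, there is a single line bundle and $d=1$, and the same proposition gives $G_2$.
\end{proof}

\subsection{Sum over trees}
We root every admissible tree at a block. For $n\geq3$, we choose the block containing $v_0$. For $n=0$, we choose the block containing one distinguished pair.

A \emph{branch} consists of a network and of everything beyond it, seen from its terminal $v$ nearest to the root. The coefficients of the branch are those of its functions $f_\nu$ and of the forms $\eta_{v'}$ at its thick vertices $v'\neq v$. Performing all the sums and signed integrals of \eqref{cGamma} inside a branch $b$, we obtain a constructible function $\varphi_b$ of the attaching point on $C_v$.

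We prove by induction on the number of pairs that there are numbers $p_b$ and $q_b$, depending only on the labelled branch, with the following properties.
\begin{itemize}
\item[(B1)] We have $\varphi_b(x)=p_b$ whenever $x$ is algebraic over the field generated by the coefficients outside the branch.
\item[(B2)] We have $-\int\varphi_b\,d\chi=d_v(p_b+q_b)$.
\end{itemize}
At the same time, we compute their exponential generating series $p$ and $q$, where $y$ counts the pairs in the branch. We define $w$ from $p$ and $q$ by the formula in \eqref{sys1}.

\medskip\noindent\emph{Branches at a vertex.}
Consider $r$ disjoint branches at $v$ which satisfy (B1) and (B2). Each function $\varphi_b-p_b$ has finite support, and this support is algebraic over the coefficients of $b$ and of $\eta_v$. By (B1), these supports are pairwise disjoint. For every non-empty set $Q$ of branches, we deduce
$$-\int_{C_v}\prod_{b\in Q}\varphi_b\,d\chi=d_v\Big(\prod_{b\in Q}p_b+\sum_{b\in Q}q_b\prod_{b'\in Q\setminus\{b\}}p_{b'}\Big).$$
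M\"obius inversion on set partitions gives
$$(-1)^r\int_{\Conf_r(C_v)}\prod_b\varphi_b\,d\chi=\sum_{\textrm{partitions}}\ \prod_{\textrm{parts }Q}(|Q|-1)!\,\Big(-\int_{C_v}\prod_{b\in Q}\varphi_b\,d\chi\Big).$$
By the exponential formula, the sets of branches at $v$ have the generating series
\begin{equation}\label{vertex}
\exp\Big(d_v\sum_{j\geq1}\Big(\frac{p^j}{j}+q\,p^{j-1}\Big)\Big)=w^{d_v}.
\end{equation}
Removing from $C_v$ a point outside the supports adds $\prod_{b\in Q}p_b$ to each signed integral. It therefore multiplies this series by $1/(1-p)$.

\medskip\noindent\emph{Blocks beyond a network.}
Let $v'$ be a terminal of a network, other than the one nearest to the root. Everything beyond it defines a function $\theta$ of the attaching point on $C_{v'}$. We compute the generating series $\alpha$ and $\beta$ of the two numbers that Lemma \ref{network} associates with $\theta$.

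If $v'$ is thin, we use the $\CC^*$-action to put the attaching point at $1$. This removes one dimension, so $\theta$ is minus the indicator function of this point, times the contribution of the other branches. A thin block thus contributes $y/(1-p)$ to $\alpha$ and nothing to $\beta$.

If $v'$ is thick, the other branches at $v'$ give a function of generic value $w^{d_{v'}}/(1-p)$. Its signed integral is computed by adding a branch with $\varphi_b=1$, that is with $(p_b,q_b)=(1,0)$. It equals
$$\frac{\partial w^{d_{v'}}}{\partial p}=d_{v'}\,w^{d_{v'}}\left(\frac{1}{1-p}+\frac{q}{(1-p)^2}\right).$$

For $g\geq2$, let $b_g$ be the sum of the products $\prod_vR_v$ over the admissible trees with $g$ pairs, no external leg, and no neutral edge. These trees are the possible thick blocks, and they satisfy $\sum_vd_v=2g-2$. Summing over the blocks and over the choice of $v'$, we obtain \eqref{sys2} with
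\begin{equation}\label{delta}
\delta:=\sum_{g\geq2}(2g-2)\,b_g\,w^{2g-2}\,\frac{y^g}{g!}.
\end{equation}

\medskip\noindent\emph{The network.}
We now apply Lemma \ref{network} to the first network of a branch. At the $m-1$ farther terminals, we use the functions $\theta$ above, which do not involve the coefficients of this network. At the nearest terminal, we use either minus the indicator function of a point, or the constant $1$. The first choice proves (B1) and the second proves (B2). The numbers $p_b$ and $q_b$ are the values of $G_m$ with $(1,0)$ and $(0,1)$ in the first slot. This completes the induction.

The farther terminals are unordered, so the sum over branches carries a factor $1/(m-1)!$. We get $p=\partial G/\partial\alpha$ and $q=\partial G/\partial\beta$, which proves \eqref{sys1}.

\medskip\noindent\emph{The root.}
We define
\begin{equation}\label{lambda}
\lambda:=1+\sum_{g\geq1}b_{g+1}\,\frac{(yw^2)^g}{g!}.
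\end{equation}
By \eqref{vertex}, the series $\lambda-1$ counts thick blocks with all their branches, and with one distinguished pair not recorded by $y$. Differentiating $w^2\delta$ and $\lambda$ with respect to $yw^2$ in \eqref{delta} and \eqref{lambda} gives the second equation of \eqref{sys3}.

Take $n=0$ with $g+1$ pairs, so that the left-hand side of \eqref{sum} is $(2g-1)!$. Thick roots contribute $\lambda-1$. A thin root has $r\geq1$ branches. Putting the first one at the point $1$, we find the contribution $(r-1)!\prod p_b$, whose generating series is $-\log(1-p)$. This proves the first equation of \eqref{sys3}.

Finally, take $n\geq3$, and suppose that $k$ pairs pass through $v_0$. This vertex and its branches contribute $R_k(n)\,w^{n+2k-2}\,y^k/k!$. Each of its $n+2k$ charged half-edges either is a leg or leads to a subtree of thick vertices. Such a subtree is a thick block, in which the incoming line plays the role of the distinguished pair. Each charged half-edge therefore gives a factor $\lambda$. Summing over $k$ turns \eqref{sum} into \eqref{formula}, and Theorem \ref{main} is proved. \qed

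\subsection{Low loop orders}
We set $z:=yw^2\lambda^2$, and we view $\lambda$ and $\gamma:=1/(w\lambda)$ as series in $z$. Since $y=z\gamma^2$, equation \eqref{formula} takes the following form.

\begin{cor}\label{inv}
For all $g\geq0$ and $n\geq3$, we have
$$R_g(n)=\sum_{k=0}^g\frac{g!}{k!}\,(n+2k-3)!\cdot[z^{g-k}]\,\frac{\gamma^{n+2k-2}}{\lambda^2}.$$
In particular, the quotient $R_g(n)/(n-3)!$ is a monic polynomial of degree $2g$ in $n$.
\end{cor}

\begin{lem}\label{low}
We have $G_2=\alpha^2+2\alpha\beta+2\beta^2$ and
$$G_3=2\alpha^3+12\alpha^2\beta+O(\beta^2),\qquad G_4=24\alpha^4+224\alpha^3\beta+O(\beta^2).$$
\end{lem}

\begin{proof}
The first formula is immediate. For $m=3$, we use the change of variables $k_a=e_{ab}+e_{ac}$, whose Jacobian is $2$.

For $m=4$, the balanced leg weights form the cone $P$ where no $k_a$ exceeds the sum of the others. On $P$, the tree without edges gives $1+|k|$. The tree separating $a,b$ from $c,d$ is balanced when its edge has weight at least $\max(|k_a-k_b|,|k_c-k_d|)$, so it gives minus this maximum. The total is $1+D(k)$, where
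$$D(k)=|k|-\sum_{ab|cd}|k_a+k_b-k_c-k_d|$$
and the sum is over the three splittings.

We integrate against $e^{-|k|/2}dk$. The orthant has mass $16$, and the integral of $D$ over it is $16\,(8-3\cdot3)=-16$. The complement of $P$ consists of four regions of mass $2$. On each of them, we have $D=-2(k_a-k_b-k_c-k_d)$, with integral $-8$. Thus $P$ has mass $8$, and the integral of $D$ over $P$ is $16$. The coefficient of $\alpha^4$ is $8+16$. By homogeneity, the coefficient of $\alpha^3\beta$, which is the integral of $|k|(1+D)$ over $P$, equals $2\,(4\cdot8+5\cdot16)$.
\end{proof}

\begin{cor}\label{three}
For every $n\geq3$, we have
\begin{align*}
R_1(n)&=(n-1)!-2\,(n-2)!,\\
R_2(n)&=(n+1)!-4\cdot n!+2(n-1)(2n-5)\,(n-3)!,\\
R_3(n)&=(n+3)!-6\,(n+2)!+6(n+1)(2n-1)\,(n-1)!\\
&\qquad-2(4n^3-18n^2+43n-26)\,(n-3)!.
\end{align*}
\end{cor}

\begin{proof}
We run the recursion with the values of Lemma \ref{low}. Modulo $y^4$, we find
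\begin{align*}
\alpha&=y+y^2+\tfrac{11}{3}y^3,&\beta=\delta&=\tfrac23y^3,\\
p&=y+2y^2+\tfrac{31}{3}y^3,&q&=y+3y^2+\tfrac{55}{3}y^3,\\
\log w&=2y+\tfrac{13}{2}y^2+37y^3,&\lambda&=1+\tfrac12y^2+\tfrac{22}{3}y^3.
\end{align*}
Modulo $z^4$, it follows that
$$y=z-4z^2+10z^3,\qquad\log\gamma=-2z+z^2-\tfrac{25}{3}z^3,\qquad\lambda^{-2}=1-z^2-\tfrac{20}{3}z^3.$$
We conclude by Corollary \ref{inv}.
\end{proof}

The first values are the following.
$$\begin{array}{c|rrrr}
n&3&4&5&6\\\hline
R_1(n)&0&2&12&72\\
R_2(n)&4&42&320&2580\\
R_3(n)&142&1752&16900&171024
\end{array}$$

\subsection{Comparison with previous work}
For $g=0$ and $g=1$, Theorem \ref{main} recovers the counts of \cite{CHY} and of \cite{CT,GMMT1,HY}. At one loop, the $2\,(n-2)!$ missing solutions come from a single tree, namely $v_0$ joined to one thin vertex.

Our two-loop formula does not rely on the soft-limit and numerical arguments of \cite{Feng,GMMT2}. We stress that we count only configurations of distinct points, whereas some amplitude formulae also use degenerate solutions.

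The number $R_g(n)$ is also the maximum likelihood degree of the closure of $u(\cM_{0,N})$ in $T$. By \cite{FK,BW}, it is up to sign the Euler characteristic of this singular variety weighted by its local Euler obstruction. Theorem \ref{main} evaluates that weighted Euler characteristic without computing the Euler obstruction itself.

\end{document}
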